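\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\vs}{\varsigma}
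\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\cj}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\lesA}{\lesssim_A}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[NLS on the disc below the Gibbs regularity]
{Random data below the Gibbs regularity for the nonlinear Schr\"odinger equations on the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the radial nonlinear Schr\"odinger equation on the unit disc with nonlinearity $\pm|u|^pu$ and Gaussian data in $H^{s-}$. For even $p$, Forlano and Wang constructed strong solutions at the Gibbs regularity $s=\frac12$, and they computed the probabilistic scaling exponent $\frac12-\frac3{2p}$. We prove almost sure local well-posedness, with a rate of convergence and the flow property, for every real $p\ge4$ and every $\frac12-\frac6{5p}<s\le\frac12$. The proof uses no ansatz for the solution. It combines an $L^2$ bound for the linearized flow with a path in $SU(2)$ that converts oscillation in time into Gaussian concentration.
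\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns radial solutions of the nonlinear Schr\"odinger equation (NLS) on the unit disc $\D\subset\R^2$:
\begin{equation}\label{NLS}
\begin{cases}
i\dd_tu+\Delta u=F(u),\qquad F(z)=\beta|z|^pz,\\
u(0)=u_0,\qquad u|_{\R\times\dd\D}=0 .
\end{cases}
\end{equation}
Here $p\ge4$ and $\beta$ are real numbers, so both signs of the nonlinearity are allowed. We construct solutions almost surely for Gaussian data that are rougher than the samples of the Gibbs measure.

The study of NLS with Gaussian data goes back to Bourgain's work on the torus \cite{BO94,BO96}. On the disc, Tzvetkov \cite{Tz1,Tz2} constructed invariant Gibbs dynamics for $p<4$. Bourgain and Bulut \cite{BB} proved convergence of the truncated Gibbs dynamics for all even $p$. Forlano and Wang \cite{FW} then obtained strong solutions with the flow property for all even $p$, by adapting the random averaging operators of Deng, Nahmod and Yue \cite{DNY2}. These results all concern the Gibbs regularity. For $p\ge4$ we know of no result on the disc for rougher Gaussian data.

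\subsection{NLS on the disc}
Let $0<\ld_1<\ld_2<\cdots$ be the positive zeros of the Bessel function $J_0$, and let
\[
e_n(r)=\frac{J_0(\ld_nr)}{\sqrt\pi\,|J_1(\ld_n)|},\qquad r=|x|.
\]
These functions form an orthonormal basis of the radial subspace of $L^2(\D)$. They satisfy $He_n=\ld_n^2e_n$, where $H=-\Delta$ is the Dirichlet Laplacian. We set $\|f\|_{H^s}=\|H^{s/2}f\|_{L^2}$ and $S(t)=e^{-itH}$. The scaling critical regularity of \eqref{NLS} is $1-\frac2p$, which is at least $\frac12$.

For dyadic $N$, let $\P_{\le N}$ be the projection onto the modes with $\ld_n\le N$. We write $\Phi_N(t)f$ for the solution of
\begin{equation}\label{NLSN}
i\dd_tu_N+\Delta u_N=\P_{\le N}F(u_N),\qquad u_N(0)=\P_{\le N}f .
\end{equation}
It is global, because \eqref{NLSN} is an ODE that conserves the $L^2$ norm.

\subsection{The Gaussian data}
Let $\{g_n\}$ be independent standard complex Gaussian variables, and let
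\begin{equation}\label{data}
u_0=\sum_{n\ge1}\frac{g_n}{\ld_n^{\al}}\,e_n,\qquad \tfrac12<\al\le1 .
\end{equation}
Almost surely, $u_0\in H^s$ exactly when $s<\al-\frac12$. The Gibbs measure corresponds to $\al=1$; a constant factor in \eqref{data} can be absorbed into $\beta$.

Two thresholds appear below $\al=1$. The first is $\al=1-\frac1p$. For $\al<1$ the data have size $r^{\al-1}$ near the origin. When $\al<1-\frac1p$, the frequency shift $\int_\D|u|^pe_n^2\,dx$ of the $n$-th mode is therefore of size $n^{p(1-\al)-1}$, which is unbounded. Resonant interactions between comparable high frequencies are then no longer perturbative. The second threshold is the probabilistic scaling in the sense of \cite{DNY2}. It was computed in \cite[Section 2]{FW} and equals
\begin{equation}\label{scaling}
\al=1-\tfrac3{2p}.
\end{equation}
One expects local well-posedness for all $\al$ above \eqref{scaling}.

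\subsection{Main results}
Our theorem passes the first threshold. It covers four fifths of the interval between \eqref{scaling} and the Gibbs exponent.

\begin{theorem}\label{THM:main}
Let $p\ge4$, $\beta\in\R$,
\[
1-\tfrac6{5p}<\al\le1,\qquad 0\le s<\al-\tfrac12,
\]
and let $u_0$ be given by \eqref{data}. There is $\theta>0$ such that, for every sufficiently small $T>0$, the following statements hold on an event $\Omega_T$ with $\PP(\Omega_T^c)\le e^{-T^{-\theta}}$.

\textup{(i)} There is $u\in C([-T,T];H^s)$ such that, for all dyadic $M,N\ge4$,
\[
\sup_{|t|\le T}\|\Phi_N(t)\P_{\le M}u_0-u(t)\|_{H^s}\le T^{-1}\min(M,N)^{-\theta}.
\]

\textup{(ii)} We have $|u(t,x)|\le T^{-1}|x|^{-\g}$ for some $\g<\frac6{5p}$. In particular $F(u)\in L^\infty_tL^1_x$, and $u$ solves \eqref{NLS} in the Duhamel sense.

\textup{(iii)} \textup{(Flow property.)} For all $t_0,t$ of the same sign with $|t_0+t|\le T$, and all dyadic $N\ge4$,
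\[
\|\Phi_N(t)u(t_0)-u(t_0+t)\|_{H^s}\le T^{-1}N^{-\theta}.
\]
\end{theorem}

For $p=2k$ with $k\ge2$, Theorem \ref{THM:main} lowers the regularity of the data in \cite[Theorem 1.1]{FW} from $\frac12$ to any exponent above $\frac12-\frac3{5k}$. For the quintic equation this is any exponent above $\frac15$, while \eqref{scaling} gives $\frac18$. The theorem also removes the assumption that $p$ is an even integer.

\begin{remark}
The closest result below a Gibbs regularity is due to Burq, Camps, Sun and Tzvetkov \cite{BCST}. They treat the radial cubic NLS on the three-dimensional ball for $\al>\frac{17}{18}$, using gauge transformations and random averaging operators. Their frequency shifts grow like $n^b$ with $b<\frac19$; here we allow every $b<\frac15$. For non-algebraic nonlinearities on tori, see Luo \cite{Luo}.
\end{remark}

\begin{remark}
Theorem \ref{THM:main} does not reach the probabilistic scaling: the range $1-\frac3{2p}<\al\le1-\frac6{5p}$ remains open. We explain the origin of the exponent below, and we have no reason to think that it is sharp. We also make no claim of global existence for $\al<1$. Uniqueness is meant in the sense of (i) and (iii), that is, as uniqueness of the limit of the approximations.
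\end{remark}

\subsection{Ingredients of the proof}
The arguments of \cite{DNY2,DNY3,FW,BCST} expand the solution into explicit random terms and a smoother remainder. We instead regard the solution as a function of the Gaussian variables and estimate its derivative.

\smallskip\noindent\emph{Oscillation in time gives concentration.}
Let $X$ be a functional of the solution that oscillates at time frequency about $K^2$. A delay by $K^{-2}$ changes $X$ by an amount comparable to $X$ itself. Up to a small error, this delay is the rotation $g_n\mapsto e^{i\ld_n^2/K^2}g_n$ of the data. We realize the rotation by a path of Gaussian vectors whose velocity is independent of the position and has size $\min(1,\ld_n/K)$ in the $n$-th coordinate. Low frequencies thus move slowly. As a result, an $L^2$ bound for the linearized flow is enough to show that $X$ is as small as it would be for the linear solution. The path is a variant of the Maurey--Pisier argument \cite{Pis}. That a rotation by the angle $\varphi$ costs only $\sqrt\varphi$ is the mechanism behind the vertical versus horizontal Poincar\'e inequalities of \cite{ANT,LN}. Operator norms are controlled by a noncommutative Khintchine inequality, as in \cite{Bring}.

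\smallskip\noindent\emph{The linearized flow.}
Write $p(1-\al)\approx1+b$. At frequency $K$ the linearized equation contains a shear of strength $K^b$, because a change in the actions $|\jb{u,e_n}|^2$ changes the phases. The shear comes from the pairings that define the random resonant operator in \cite{FW}. As in \cite{BCST}, these pairings cancel in the time derivative of the actions. The remaining terms gain $K^{-1/2}$ from randomness. We use this gain on time intervals of length $K^{-b}$, on which the frequency shifts can be ignored, and summing over the intervals loses $K^{b/2}$. Weighted sums of the linearized actions therefore move by at most $K^{3b/2-1/2}$. This compensates for the shear when $b<\frac15$.

\smallskip
Each of these two steps uses the conclusion of the other. We close the argument by a downward induction on the frequency.

Section \ref{SEC:pre} collects the tools. In Section \ref{SEC:out} we state three propositions and deduce Theorem \ref{THM:main} from them. Section \ref{SEC:lin} proves the one on the linearized flow, and Section \ref{SEC:prob} proves the other two.

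\section{Preliminary}\label{SEC:pre}

\subsection{Notation}
Fix $\g$, $b$ and $\dl$ with
\[
1-\al<\g<\min\big(\tfrac6{5p},\tfrac12-s\big),\qquad 0<b<\tfrac15,\qquad p\g\le1+b,\qquad \dl=\g+\al-1 .
\]
Then $0<\dl\le\g<\frac3{10}$ and $b+\g<\frac12$. We set $\varrho=\frac12-\frac{3b}2$, so that $\varrho>\frac15$. The letter $\eps$ denotes an arbitrarily small positive number, and $\kk$ denotes a positive constant that may change from line to line.

Let $A$ be a large parameter, and let
\[
A_1=A^{C_1},\qquad A_2=A^{C_2},\qquad T=A^{-C_3},\qquad 1\ll C_1\ll C_2\ll C_3 .
\]
We write $X\les Y$ if $X\le CY$, and $X\lesA Y$ if $X\le A^CY$. In both cases $C$ depends only on $p,\beta,\al,\g,b,\eps$, and not on $A,C_1,C_2,C_3$.

The letters $J,K,L,M,N$ denote dyadic numbers. Let $E_K=\{n:K/2<\ld_n\le K\}$, and let $\P_K$ be the corresponding projection. We write $f_n=\jb{f,e_n}$, $f_K=\P_Kf$, $f_{\le K}=\P_{\le K}f$ and $\|f\|=\|f\|_{L^2(\D)}$. A sequence $\psi$ acts by $\psi f=\sum\psi_nf_ne_n$. For a function of time we put $\wt v(t)=S(-t)v(t)$. A \emph{unit free wave of frequency $K$} is a function $S(t)f$ with $f=f_K$ and $\|f\|=1$.

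For $L\ge1$ let $\An_L=\{\frac1{2L}<r\le\frac1L\}$. Whenever a radius $r$ is given, $L$ is determined by $r\in\An_L$. We put
\[
\ell_K=\min(K,L)^{1/2},\qquad K_*=\max(K,L),
\]
and record that
\begin{equation}\label{ell}
\ell_K\le K^{\frac12-\g}L^\g,\qquad \ell_K\le K^\g L^{\frac12-\g},\qquad \sum_L\ell_KL^{b-\frac12}\les K^b .
\end{equation}

\subsection{Eigenfunction and counting estimates}

\begin{lemma}\label{LEM:ef}
We have $\ld_n^2=\pi^2(n-\frac14)^2+O(1)$. Uniformly in $r$ and $n\in E_K$,
\[
|e_n(r)|+K^{-1}|e_n'(r)|\les\ell_K,\qquad |e_{n+1}(r)^2-e_n(r)^2|\les1 .
\]
\end{lemma}

\begin{proof}
We use the classical asymptotics \cite{Wat}
\[
J_j(x)=\sqrt{\tfrac2{\pi x}}\cos\big(x-\tfrac{j\pi}2-\tfrac\pi4\big)+O(x^{-3/2}),\qquad \ld_n=\pi(n-\tfrac14)+O(n^{-1}).
\]
They give $(\pi J_1(\ld_n)^2)^{-1}=\ld_n/2+O(1)$ and $|J_0(x)|+|J_0'(x)|\les(1+x)^{-1/2}$. This proves the first bound. Moreover $e_n(r)^2=\frac12\ld_nJ_0(\ld_nr)^2+O(1)$, and the derivative of $\ld J_0(\ld r)^2$ in $\ld$ is bounded. This proves the second.
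\end{proof}

\begin{lemma}\label{LEM:count}
Let $R,\mu\ge1$ and $y\in\R$. The number of pairs $(n,j)$ with $\ld_n,\ld_j\le R$ and $|\ld_n^2+\ld_j^2-y|\le\mu$ is $\les\mu R^\eps$. The same holds for $\ld_n^2-\ld_j^2$ if we require $n\ne j$.
\end{lemma}

\begin{proof}
By Lemma \ref{LEM:ef}, the nonzero integer $(4n-1)^2\pm(4j-1)^2$ takes $O(\mu)$ values. Each has $O(R^\eps)$ representations, by the divisor bound in $\mathbb Z[i]$ or $\mathbb Z$.
\end{proof}

\subsection{Norms}
For an interval $I$ with $|I|\le1$, define
\[
\|v\|_{\cK(I)}=\sup_{|\xi_n|\le1}\Big\|\sum_nv_n(t)\xi_n\Big\|_{L^2(I)},\qquad
\|f\|_{\cN(I)}=\sup_{\|v\|_{\cK(I)}\le1}\Big|\int_I\jb{f,v}\,dt\Big| .
\]
We omit $I$ when $I=[0,T]$. Bounded sequences $\psi$ and bounded functions of time act boundedly on both norms. By Lemma \ref{LEM:ef},
\begin{equation}\label{KN}
\|v_{\le K}(\cdot,r)\|_{L^2(I)}\les\ell_K\|v\|_{\cK(I)},\qquad
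\|\P_{\le K}\phi\|_{\cN(I)}\les\int_\D\ell_K\|\phi(\cdot,r)\|_{L^2(I)}\,dx .
\end{equation}
We also use the following consequence of Plancherel's theorem, obtained by averaging over $h$. For Hilbert space valued $z$,
\begin{equation}\label{tail}
\int_{|\nu|\ge\mu}\|\widehat z(\nu)\|^2d\nu\les\sup_{0<h\le1/\mu}\|z(\cdot+h)-z\|_{L^2(\R)}^2 .
\end{equation}

\begin{lemma}\label{LEM:smooth}
\textup{(i)} A unit free wave $v$ of frequency $K$ satisfies $\|v\|_{\cK(I)}^2\les|I|+K^{-1}$.

\textup{(ii)} Let $i\dd_tv=Hv+f$ on $I$, and extend $\wt v$ to be constant on each side of $I$. Then
\[
\|\wt v_K(\cdot+h)-\wt v_K\|_{L^2_{t,x}}\les h^{\frac12}(h+K^{-1})^{\frac12}\|f_K\|_{\cN(I)} .
\]

\textup{(iii)} If in addition $|I|\le\tau\le1$ and $J_0\ge\tau^{-2}$, then
\[
\Big\|\sum_{J\ge J_0}v_J\Big\|_{\cK(I)}\les\tau^{\frac12}\sup_I\|v\|+\sum_{J\ge J_0}J^{-\frac12}\|f_J\|_{\cN(I)} .
\]
\end{lemma}

\begin{proof}
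For $d$-separated frequencies $\mu_n$ one has $\int_I|\sum c_ne^{it\mu_n}|^2dt\les(|I|+d^{-1})\sum|c_n|^2$; see \cite{MV}. The numbers $\ld_n^2$, $n\in E_K$, are $cK$-separated, and (i) follows.

For (ii), pair the difference with $z=z_K\in L^2_{t,x}$. By Duhamel's formula it suffices to bound the $\cK$ norm of $t\mapsto\int_{t-h}^tS(t)z(t')\,dt'$. By Cauchy--Schwarz in $t'$ and (i) on $[t',t'+h]$, its square is $\les h(h+K^{-1})\|z\|_{L^2_{t,x}}^2$.

For (iii), let $\chi$ be a cutoff that equals $1$ on $I$, is supported within distance $\tau$ of $I$, and satisfies $|\chi'|\le\tau^{-1}$. Split $\chi\wt v_J$ into time frequencies $|\nu|\le J$ and $|\nu|>J$. The intervals $\ld_n^2+[-J,J]$, with $n\in E_J$ and $J$ dyadic, have bounded overlap. So the low parts together contribute $\les\|\chi\wt v\|_{L^2_{t,x}}\les\tau^{1/2}\sup\|v\|$. By \eqref{tail} and (ii), the high part of $\chi\wt v_J$ has $L^2_{t,x}$ norm $\les J^{-1}(\tau^{-1/2}\sup\|v\|+\|f_J\|_{\cN(I)})$. Multiply by $|E_J|^{1/2}\les J^{1/2}$ and sum over $J\ge J_0$.
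\end{proof}

For a Hilbert space valued function $z$ on $I$, define
\[
\|z\|_{B(I)}=\sup_I\|z\|+\sup_{h>0}h^{-\frac12}\|(\ind_Iz)(\cdot+h)-\ind_Iz\|_{L^2(\R)} .
\]
This norm is submultiplicative under bounded bilinear maps. Cutting $I$ into pieces of length at most $\tau$, and treating $h\le\tau$ and $h>\tau$ separately, we get
\begin{equation}\label{long}
\|z\|_{B(I)}\les(1+|I|/\tau)^{\frac12}\sup_{I'\subset I,\,|I'|\le\tau}\|z\|_{B(I')} .
\end{equation}
For $\mu\gtrsim1$, \eqref{tail} and Cauchy--Schwarz on dyadic shells give a splitting $\ind_Iz=z^{\rm lo}+z^{\rm hi}$ with
\begin{equation}\label{split}
z^{\rm lo}=\int_{|\nu|\le\mu}e^{it\nu}z^\nu d\nu,\quad \int\|z^\nu\|d\nu\les\log(2+\mu)\|z\|_{B(I)},\quad\|z^{\rm hi}\|_{L^2}\les\mu^{-\frac12}\|z\|_{B(I)} .
\end{equation}

We call $v=v_K$ on $[0,T]$ \emph{regular of size $\s$} if $\sup\|v\|\le\s$ and
\[
\|(i\dd_t-H)v\|_{\cN(I)}\le\s K^{b/2}\qquad\text{whenever }|I|\le K^{-b}.
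\]
By Lemma \ref{LEM:smooth} and \eqref{long}, such a function satisfies
\begin{equation}\label{reg}
\|v\|_{\cK}\les\s,\qquad \|\wt v\|_{B(I)}\les\s(1+K^b|I|)^{\frac12}\quad\text{for all }I\subset[0,T].
\end{equation}

\subsection{Probabilistic lemmas}
For matrices $B_1,\dots,B_k$ of the same shape, let
\[
\mathbf v(B_i)=\max\Big(\Big\|\sum B_iB_i^*\Big\|,\Big\|\sum B_i^*B_i\Big\|\Big)^{\frac12}.
\]

\begin{lemma}[{\cite[Theorem 1.5]{Tropp}}]\label{LEM:NCK}
If the $B_i$ are $d_1\times d_2$ matrices and the $x_i$ are independent standard real Gaussians, then $\PP(\|\sum x_iB_i\|\ge y)\le(d_1+d_2)e^{-y^2/2\mathbf v(B_i)^2}$ for all $y\ge0$.
\end{lemma}

\begin{lemma}\label{LEM:rot}
Let $0\le\varphi\le2\pi$. There is a smooth path $\mathsf U:[0,1]\to SU(2)$ from the identity to $\operatorname{diag}(e^{i\varphi},e^{-i\varphi})$ such that $\mathsf U'\mathsf U^{-1}$ has zero diagonal and entries of modulus at most $\min(2\pi,\sqrt{4\pi\varphi})$.
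\end{lemma}

\begin{proof}
Let $\s_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\s_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Put $x=2\pi-\varphi$, $y=(4\pi^2-x^2)^{1/2}$ and
\[
\mathsf U(\vs)=e^{-i\vs x\s_3}e^{i\vs(x\s_3+y\s_1)} .
\]
Since $(x\s_3+y\s_1)^2=4\pi^2$, we have $\mathsf U(1)=e^{i\varphi\s_3}$. Also $\mathsf U'\mathsf U^{-1}=iy\,e^{-i\vs x\s_3}\s_1e^{i\vs x\s_3}$.
\end{proof}

\section{Outline of the proof}\label{SEC:out}

\subsection{Reformulation}
We need a class of truncated equations that is convex and stable under delays. Fix a dyadic number $\bar N$. All functions below lie in the range of $\P_{\le\bar N}$, and all estimates are uniform in $\bar N$.

\begin{definition}
A \emph{system} consists of numbers $c_K\in[0,1]$ and right-continuous functions $\vt_N:\R\to[0,1]$, for $K,N\le\bar N$. The $\vt_N$ vanish for $t<0$, and their total variations sum to at most $3$. The \emph{trajectory} of the system is the solution on $[0,T]$ of
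\begin{equation}\label{sys}
i\dd_ta=Ha+\sum_N\vt_N(t)\P_{\le N}F(a_{\le N}),\qquad a(0)=\sum_Kc_K\P_Ku_0 .
\end{equation}
\end{definition}

The $L^2$ norm is conserved, so the trajectory exists. We have $\vt_N(t)=\int\ind_{t\ge t_0}\,d\vt_N(t_0)$. Hence a bound for integrals over arbitrary intervals, uniform in $N$, passes to the sum in \eqref{sys} at the cost of a factor $3$.

Let $\dd,\db$ be the Wirtinger derivatives, and set
\[
V_1=\dd F,\qquad V_2=\db F,\qquad W=\dd\db F,\qquad U=\dd W .
\]
The functions $V_1$ and $U$ are real, and $\dd V_1=\cj W$. In each term of \eqref{sys} these functions are evaluated at $a_{\le N}$. The linearized equation with source $f$ is
\begin{equation}\label{lin}
i\dd_tw=Hw+\sum_N\vt_N(t)\P_{\le N}\big(V_1w_{\le N}+V_2\cj{w_{\le N}}\big)+f .
\end{equation}

\subsection{The resonant terms}
For $v=v_K$ and any $z$, define the pairing
\[
\zeta_z[v](t,r)=\sum_{n\in E_K}z_n(t)\cj{v_n(t)}\,e_n(r)^2,\qquad \zeta[v]=\zeta_a[v].
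\]
Let $\Psi_M$ be the set of the real sequences
\[
\psi_n=\ind_{E_M}(n)\,\frac{e_n(\rho)^2}{M^{1/4}\min(M,\rho^{-1})^{3/4}},\qquad 0<\rho\le1 .
\]
By Lemma \ref{LEM:ef}, every $\psi\in\Psi_M$ satisfies
\begin{equation}\label{psi}
|\psi_n|\les1,\qquad|\psi_{n+1}-\psi_n|\les M^{-\frac14}\quad\text{for }n,n+1\in E_M .
\end{equation}

Fix $N$, and let $K,M\le N$. If $G$ is a derivative of $F$ of order $j\ge0$ and $\psi\in\Psi_M$, we remove the pairings with $v$ by setting
\begin{align*}
\cD_G[v]&=G\,\cj v-\dd G\,\zeta[v],\\
\cD^\psi[v]&=\big(V_2\cj{\psi a}-V_1\psi a\big)\cj v-\big(W\cj{\psi a}-\cj W\psi a\big)\zeta[v]+V_1\zeta[\psi v].
\end{align*}
The sizes of the coefficients of $\cj v$ on $\An_L$ will be
\[
m_G=L^{1+b+(1-j)\g},\qquad m_\psi=L^{1+b}M^{\g-\frac12}\ell_M .
\]

\subsection{The a priori estimates}
We now list the \emph{observables of scale $K$}, for $K\le\bar N$. The first type is
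\begin{equation}\label{Q0}
\frac1{AK^{\g-1/2}\ell_K}\sum_{n\in E_K}a_n(t)\xi_n .\tag{Q0}
\end{equation}
Here $t\in[0,T]$ and $r\in(0,1]$. The sequence $\xi_n$ is either $K^{-1}e_n'(r)$, or $\psi_n(\ld_n/K)^{2j}e_n(r)$ with $j\in\{0,1\}$ and $\psi\in\Psi_K\cup\{1\}$.

For the other types, let $N\ge K$, $L\le K^4$ and $r\in\An_L$. Put
\[
\tau=K_*^{-b}\ge K^{-1},\qquad \Gamma=K^{\g-1}L^{\frac12-\g}.
\]
Let $I\subset[0,T]$ be an interval with $|I|\le\tau$. Let $v$ and $v'$ be free waves of frequencies $K$ and $K'$. The observables are
\begin{align}
&\frac1{A_1m_G\,\ell_K\tau^{1/2}\Gamma}\int_I\cD_G[v]\,e^{it\nu}dt,&&G\in\{F,W\},\tag{Q1}\label{Q1}\\
&\frac1{A_1m_\psi(\tau L/K)^{1/2}}\int_I\cD^\psi[v]\,e^{it\nu}dt,&&\psi\in\Psi_M,\ M\le\min(2K,N),\tag{Q2}\label{Q2}\\
&\frac1{A_2L^{1+b}(L/K)^{1/2}(1+\tau^{1/2}\ell_K)}\int_I\cD[v,v']\,e^{it\nu}dt.\tag{Q3}\label{Q3}
\end{align}
In \eqref{Q3}, $\cD[v,v']$ denotes either $\cD_{V_2}[v]\,\cj{v'}$ with $K'\le K$, or $\cD_{V_1}[v]\,v'$ with $K'\le K/4$. We require $|\nu|\le K^2/8$ in \eqref{Q1} and \eqref{Q2}, and $|\nu|\le K^2/16$ in \eqref{Q3}.

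We view \eqref{Q1} and \eqref{Q2} as vectors indexed by $E_K$, and \eqref{Q3} as a matrix indexed by $E_K\times E_{K'}$. The norm $\|X\|$ of an observable is thus its supremum over unit free waves. Let $\cZ_K(a)$ be the supremum of $\|X(a)\|$ over all observables of scale $K$, and let $\cZ=\max_K\cZ_K$. These depend continuously on $a$. We call a trajectory \emph{good} if $\cZ(a)\le2$.

Solutions of \eqref{lin} are measured by
\begin{align*}
\|w(t)\|_*&=\|w(t)\|+A^{-1}\sup_{M,\ \psi\in\Psi_M}M^{\frac7{10}-\g}\,|\Re\jb{w(t),\psi a(t)}|,\\
\|f\|_{\cN_*}&=\|f\|_{\cN}+A^{-1}\sup_{M,\ \psi\in\Psi_M,\ t\le T}M^{\frac7{10}-\g}\,\Big|\Im\int_0^t\jb{f,\psi a}\,dt'\Big| ,
\end{align*}
and we put $\s(w)=\|w(0)\|_*+\|f\|_{\cN_*}$. For a good trajectory, \eqref{Q0} gives $\|a_M\|\les AM^{\g-1/2}$. Therefore
\begin{equation}\label{star}
\|w\|_*\les M^{\frac15}\|w\|\qquad\text{if }w=w_{\le M}.
\end{equation}

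\begin{proposition}\label{PROP:lin}
Let $a$ be good.

\textup{(i)} Every solution of \eqref{lin} satisfies $\sup_t\|w(t)\|_*+\|w\|_{\cK}\les\s(w)$, and each $w_K$ is regular of size $\lesA\s(w)$.

\textup{(ii)} Put $\mathsf F_N=\P_{\le N}F(a_{\le N})$. For every interval $I\subset[0,T]$,
\[
\|\ind_I\mathsf F_N\|_{\cN_*}\lesA A_1|I|^{\frac12},\qquad \|\ind_I(\mathsf F_{2N}-\mathsf F_N)\|_{\cN_*}\lesA A_1N^{-\kk}.
\]
\end{proposition}

\begin{proposition}\label{PROP:der}
Let $a$ be good, and let $X$ be an observable of scale $K$. On solutions of \eqref{lin}, the derivative of $X$ at $a$ splits into real-linear maps, $X'[w]=X_1[w]+X_2[w]$, with the following properties.

\textup{(i)} If $\s(\sum x_iw^i)\le\s|x|$ for all real vectors $x$, then $\mathbf v(X_1[w^i])\les A^{-1}K^{1-\g+\eps}\s$.

\textup{(ii)} $\|X_2[w]\|\les A^{-1}K^{\frac12-\g+\eps}\s(w)$.

\noindent In particular,
\begin{equation}\label{lip}
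\|X'[w]\|\les A^{-1}K^{1-\g+\eps}\s(w).
\end{equation}
These bounds also hold for \eqref{Q0} with any sequence satisfying $|\xi_n|\les\ell_K$.
\end{proposition}

\begin{proposition}\label{PROP:prob}
Let $\eta=\dl/100$, $\Lambda_K=2-K^{-\eta}$ and $p_K=\exp(-(AK)^{\eta/40})$. For every system and every $K$,
\[
\PP\big(\cZ(a)\le\Lambda_K\ \text{and}\ \cZ_K(a)>\tfrac12\big)\le p_K .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{THM:main} assuming the propositions}
The map $u\mapsto\cj{u(-t)}$ preserves the equation and the law of the data, so we only consider $t\ge0$. We work on the event that $\|\P_Ku_0\|\le AK^{\g-1/2}$ for all $K$. Its complement has probability $O(e^{-cA^2})$.

Extend $\P_{\le\mathsf m}$ and $\mathsf F_{\mathsf n}$ to real $\mathsf m\in[2,\bar N]$ and $\mathsf n\in[4,\bar N]$ by linear interpolation between consecutive dyadic values. For $t_0\in[0,T]$ and $0<h\le1$, let $\chi(t)=\min(1,(t-t_0)_+/h)$; for $h=0$ let $\chi=\ind_{t\ge t_0}$. Consider the systems
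\[
i\dd_ta=Ha+(1-\chi)\mathsf F_{\bar N}+\chi\,\mathsf F_{\mathsf n},\qquad a(0)=\P_{\le\mathsf m}u_0 .
\]
They form a compact family with parameters $(\mathsf m,\mathsf n,t_0,h)$.

The derivative $w$ of $a$ with respect to a parameter solves \eqref{lin}. Suppose that $a$ is good. For $\dd_{\mathsf m}a$, \eqref{star} gives $\s(w)\les A\mathsf m^{-1+\g-3/10}$. For $\dd_{\mathsf n}a$, Proposition \ref{PROP:lin}(ii) gives $\s(w)\lesA A_1\mathsf n^{-1-\kk}$. The functions $\dd_{t_0}\chi$ and $\dd_h\chi$ are superpositions, of total mass $h^{-1}$, of indicators of intervals of length at most $h$. So $\s(w)\lesA A_1h^{-1/2}$ for these two derivatives. Altogether, $\s(w)\le A_2$ per unit length in the metric
\[
\mathsf m^{-1-\kk}|d\mathsf m|+\mathsf n^{-1-\kk}|d\mathsf n|+h^{-\frac12}(|dt_0|+|dh|).
\]

For each $K$ choose a deterministic set $\mathcal P_K$ of at most $(A_2K)^C$ parameters with the following property. Every parameter can be joined to $\mathcal P_K$ by a curve of length at most $(A_2K)^{-1}$ along which $\mathsf m$ does not increase. The constant $C$ can be taken independent of $\bar N$. We discard the event of Proposition \ref{PROP:prob} at scale $K$, for every $K$ and every system in $\mathcal P_K$. The total probability discarded so far is at most $e^{-A^{\kk}}$. Call the remaining event $\Omega_{T,\bar N}$.

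On $\Omega_{T,\bar N}$, all trajectories of the family satisfy $\cZ<1$. Indeed, $a=0$ when $\mathsf m=2$. If the claim fails, there is a least $\mathsf m_*$ at which some member has $\cZ_K=1$ for some $K$. All members with $\mathsf m\le\mathsf m_*$ then satisfy $\cZ\le1$. By \eqref{lip}, some point of $\mathcal P_K$ has $\cZ\le1\le\Lambda_K$ and $\cZ_K>\frac12$. We have discarded this event.

Now take $h=0$ and integrate the bound of Proposition \ref{PROP:lin}(i) in $\mathsf m$ and $\mathsf n$ up to $\bar N$. Since $\|a-a_{\le N}\|\les AN^{\g-1/2}$ for good trajectories, we obtain, for $M,N\le\bar N$ and $t_0+t\le T$,
\begin{align*}
\|\Phi_N(t)\P_{\le M}u_0-\Phi_{\bar N}(t)u_0\|&\les A_2\min(M,N)^{-\kk},\\
\|\Phi_N(t)\Phi_{\bar N}(t_0)u_0-\Phi_{\bar N}(t_0+t)u_0\|&\les A_2N^{-\kk}.
\end{align*}
By \eqref{Q0}, each function here has $\P_K$-component of norm $\les AK^{\g-1/2}$ and is pointwise $\les Ar^{-\g}$. Since $s<\frac12-\g$, interpolation gives the same two bounds in $H^s$, with a smaller $\kk$.

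Let $\Omega_T=\limsup_{\bar N\to\infty}\Omega_{T,\bar N}$. Its complement has probability at most $e^{-A^\kk}$. On $\Omega_T$ the bounds above hold for infinitely many $\bar N$. Letting $\bar N\to\infty$ and using the continuity of $\Phi_N(t)$ gives (i), (iii) and the pointwise bound in (ii). Finally $(p+1)\g<2$, so $F(\Phi_N(t)u_0)\to F(u(t))$ in $L^1(\D)$, uniformly in $t$. We may therefore pass to the limit in Duhamel's formula for each coefficient. Since $A=T^{-1/C_3}$, the theorem follows. \qed

\section{Physical space estimates and the linearized flow}\label{SEC:lin}

Throughout this section $a$ is a good trajectory.

\subsection{Consequences of the pointwise bounds}
Summing \eqref{Q0} over $K$ gives $|a_{\le N}|\les AL^\g$. Hence $|G(a_{\le N})|\lesA m_G$ for all derivatives $G$ of $F$ of order at most $4$. By \eqref{ell},
\begin{equation}\label{zeta}
|\zeta[v]|\les AK^{\g-\frac12}\ell_K^2\|v(t)\|\le AL^\g\ell_K\|v(t)\| .
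\end{equation}
So, for $(\cD,m)=(\cD_G,m_G)$ or $(\cD^\psi,m_\psi)$,
\begin{equation}\label{triv}
|\cD[v](t,r)|\lesA m\,\big(|v(t,r)|+\ell_K\|v(t)\|\big).
\end{equation}

\begin{lemma}\label{LEM:a}
For $K\le N$ and $I\subset[0,T]$,
\begin{equation}\label{FN}
\|\P_KF(a_{\le N})\|_{\cN(I)}+\|\P_{\le K}(F(a_{\le N})-F(a_{\le K}))\|_{\cN(I)}\lesA|I|^{\frac12}K^{b+\g-\frac12}.
\end{equation}
In particular $a_K$ is regular of size $\lesA K^{\g-1/2}$. Moreover, for $\psi\in\Psi_M$,
\begin{equation}\label{holder}
\begin{split}
|a_{\le N}(t+h,r)-a_{\le N}(t,r)|&\lesA L^\g(hL^2)^{\frac1{10}},\\
|\psi a(t+h,r)-\psi a(t,r)|&\lesA M^{\g-\frac12}\ell_M(hM^2)^{\frac1{10}} .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Q0}, both $|F(a_{\le N})-F(a_{\le K})|$ and $K^{-1}|\dd_rF(a_{\le K})|$ are $\lesA L^{3/2+b}K^{\g-1/2}$. The second term of \eqref{FN} is then bounded by \eqref{KN} and \eqref{ell}. For the first term it remains to treat $\P_KF(a_{\le K})$. Green's formula gives
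\[
\jb{F(a_{\le K}),e_n}=\ld_n^{-2}\int_\D\dd_rF(a_{\le K})\,e_n'\,dx,
\]
and $\ld_n^{-2}|e_n'|\les K^{-1}\ell_K$ for $n\in E_K$. So the same computation applies.

Next, $|\jb{F(a_{\le N}),e_n}|\lesA\sum_LL^{b+\g-1/2}\les1$. The equation and \eqref{Q0} with $j=1$ now give $|\dd_t\psi a|\lesA M^{\g+3/2}\ell_M$ for $\psi\in\Psi_M\cup\{\ind_{E_M}\}$. This proves the second bound in \eqref{holder}, also for $a_M$. Summing over $M$ proves the first, because $\g<\frac3{10}$.
\end{proof}

\begin{lemma}\label{LEM:w}
Let $w$ solve \eqref{lin}, and put $\s=\sup_t\|w\|+\|f\|_{\cN}$. Then $\|w\|_{\cK}\les\s$, and each $w_K$ is regular of size $\lesA\s$.
\end{lemma}

\begin{proof}
Let $\mathsf V$ be the sum over $N$ in \eqref{lin}. By \eqref{KN},
\begin{equation}\label{Vw}
\|\P_K\mathsf V\|_{\cN(I)}\lesA\sup_N\sum_L\ell_KL^{b-1}\sup_{r\in\An_L}\|w_{\le N}(\cdot,r)\|_{L^2(I)}\les K^b\|w\|_{\cK(I)} .
\end{equation}
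The frequencies below $T^{-1}$ contribute $\les\s$ to $\|w\|_\cK$, by Cauchy--Schwarz. For the others we use Lemma \ref{LEM:smooth}(iii) with $\tau=1$ and $J_0=T^{-1}$. This gives $\|w\|_\cK\les\s+A^CT^{1/2-b}\|w\|_\cK$, and the last term can be absorbed.

Now let $|I|\le\tau=K^{-b}$, and split $w$ at the frequency $J_0=\tau^{-2}$. By \eqref{KN}, the low part contributes
\[
\lesA\s\sum_L\ell_K\min(J_0,L)^{\frac12}L^{b-1}\les J_0^b\s\le K^{b/2}\s
\]
to \eqref{Vw}. By Lemma \ref{LEM:smooth}(iii), the high part has $\cK(I)$ norm $\lesA(\tau^{1/2}+J_0^{b-1/2})\s\les\tau^{1/2}\s$. It therefore also contributes $\lesA K^{b/2}\s$.
\end{proof}

\subsection{From free waves to regular functions}
Put $E=L^{b-1/2}\ell_K$ and $\Gamma^+=\Gamma K_*^{b/2}$. A direct computation gives
\begin{equation}\label{E}
EK^{-\frac12}K_*^{\frac b2}\le K_*^{-\varrho},\qquad
E\Gamma^+\le\begin{cases}K^{-\varrho}&\text{if }L\le K,\\ L^{\frac{3b}2}K^{-\frac12}&\text{if }L\ge K.\end{cases}
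\end{equation}
For an interval $I\subset[0,T]$ and any $L$, write $[\phi]_L=\int_{\An_L}|\int_I\phi\,dt|\,dx$.

\begin{lemma}\label{LEM:trans}
Let $v=v_K$ and $v'=v'_{K'}$ be regular of size $1$. Let $\chi(t,r)$ satisfy, for $r\in\An_L$, the bounds $|\chi|\le B_0$ and $\|\chi(\cdot,r)\|_{B(I')}\le B_1$ whenever $|I'|\le L^{-b}$. Then, in the frequency ranges of \eqref{Q1}--\eqref{Q3} and for all $L$,
\begin{align}
[\cD_W[v]\chi]_L&\lesA A_1K^\eps L^{-\frac12-\g}E\min(B_0,B_1\Gamma^+),\label{TW}\\
[\cD_F[v]]_L&\lesA A_1K^{\g-\frac12}K_*^{\eps-\varrho},\label{TF}\\
[\cD^\psi[v]]_L&\lesA A_1M^{\g-\frac12}K_*^{\eps-\varrho},\label{Tpsi}\\
[\cD[v,v']]_L&\lesA A_2K_*^{\eps-\varrho}.\label{TV}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{E} and $\ell_M\les\ell_K$, the first three bounds follow from
\begin{equation}\label{T0}
\begin{split}
[\cD_G[v]\chi]_L&\lesA A_1K^\eps L^{-2}m_G\ell_K\min(B_0,B_1\Gamma^+),\\
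[\cD^\psi[v]]_L&\lesA A_1K^\eps L^{-2}m_\psi(L/K)^{\frac12}K_*^{\frac b2}.
\end{split}
\end{equation}
The bound with $B_0$ follows from \eqref{triv}, \eqref{KN} and \eqref{reg}. If $L>K^4$, then $\Gamma^+\ge1$ and $\ell_K\le(L/K)^{1/2}$, so the same estimates give all of \eqref{T0}. They also give $[\cD[v,v']]_L\lesA L^{b-1}K\le L^{-\varrho}$.

Let $L\le K^4$. Cut $I$ into $O(\tau^{-1})$ intervals of length at most $\tau$. On each of them apply \eqref{split} with $\mu=K^2/32$ to $\wt v$, $\wt{v'}$ and $\chi(\cdot,r)$. Write $v^{\rm lo},v^{\rm hi}$ for the corresponding parts of $v$, and likewise for $v'$.

The terms with only low parts are superpositions of observables, with total mass $\les\log^2K$, times $B_1$ if $\chi$ is present. Summing their bounds over the intervals gives \eqref{T0}. For \eqref{TV} it gives
\[
A_2K^\eps L^{b-\frac12}K^{-\frac12}\big(K_*^b+K_*^{\frac b2}\ell_K\big)\les A_2K_*^{\eps-\varrho},
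\]
where we used $L\le K^4$.

It remains to check that on each interval the other terms obey the same bounds as the observables. By Lemma \ref{LEM:smooth}(i), the $L^2_t$ norms at a fixed $r$ satisfy
\begin{gather*}
\|v^{\rm lo}\|_{L^2_t}\les K^\eps\tau^{\frac12}\ell_K,\qquad \|v'^{\,\rm lo}\|_{L^2_t}\les K^\eps(1+\tau^{\frac12}\ell_K),\\
\|v^{\rm hi}\|_{L^2_t}+\|v'^{\,\rm hi}\|_{L^2_t}\les K^{-\frac12}\ell_K\le\min(1,(L/K)^{\frac12}).
\end{gather*}
The last line uses $\|v^{\rm hi}\|_{L^2_{t,x}}+\|v'^{\,\rm hi}\|_{L^2_{t,x}}\les K^{-1}$. Together with \eqref{triv}, these bounds settle \eqref{TV}.

For \eqref{T0}, we combine the last line with Cauchy--Schwarz on $\An_L$ to get
\[
\int_{\An_L}\|v^{\rm hi}(\cdot,r)\|_{L^2_t}\,dx\les L^{-2}\ell_K^2K^{-1}.
\]
Also $\|\chi^{\rm hi}\|_{L^2_t}\les B_1K^{-1}$. So the remaining terms are $\lesA K^\eps L^{-2}m\,\tau^{1/2}\ell_K^2K^{-1}$, times $B_1$ if $\chi$ is present. This suffices, because $\ell_K/K\le\Gamma$ and $\ell_K^2/K\le(L/K)^{1/2}$.
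\end{proof}

\subsection{Proof of Proposition \ref{PROP:lin}(i)}
Normalize $\sup_t\|w\|_*+\|f\|_{\cN}=1$. By Lemma \ref{LEM:w}, it suffices to show that $\s(w)\gtrsim1$. Since $V_1$ and $\psi$ are real,
\begin{align*}
\tfrac12\dd_t\|w\|^2&=\sum_N\vt_N\Im\int_\D V_2\,\cj{w_{\le N}}^{\,2}\,dx+\Im\jb{f,w},\\
\dd_t\Re\jb{w,\psi a}&=\sum_{N\ge M}\vt_N\Im\int_\D\Big(F\,\cj{\psi w}+(V_1w_{\le N}+V_2\cj{w_{\le N}})\cj{\psi a}\Big)dx+\Im\jb{f,\psi a}.
\end{align*}
Fix $N$ and an interval $I\subset[0,T]$. We show that the integrals over $I$ of the two $N$-th terms are
\begin{equation}\label{goal}
\lesA A_2T^\kk\qquad\text{and}\qquad\lesA A_2T^\kk M^{\g-\frac7{10}},
\end{equation}
respectively. For $C_3$ large, this gives $1\les\s(w)+\s(w)^{1/2}$, as required.

We decompose both terms according to the dyadic frequencies of $w$ and the annuli $\An_L$. Let $R$ be the largest dyadic parameter of a piece, including $M$ and $L$. Each piece is trivially $\lesA TR^C$, and there are $O(\log^3(2R))$ pieces for each $R$. It is therefore enough to prove \eqref{goal} for each piece with $R^{-\kk}$ in place of $T^\kk$.

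\smallskip\noindent\emph{Step 1: the pairings.}
Let $y_K=\Re\zeta[w_K]$ and $d_K=\min(K/L,L/K)^{1/20}$. We claim that, for $r\in\An_L$ and $|I'|\le L^{-b}$,
\begin{equation}\label{pair}
\|\zeta[w_K]\|_{B(I')}\lesA L^{\g+\frac12}d_K,\qquad |y_K|\lesA L^{\g+\frac3{10}}d_K,\qquad\|y_K\|_{B(I')}\lesA L^{\g+\frac25}d_K .
\end{equation}
Put $Z=K^{\g-1/2}\ell_K^2$ and $q=K^{1/20}\min(K,L)^{-1/4}$, so that $q\ge K^{-1/5}$. The definition of $\|w\|_*$ gives $|y_K|\lesA Zq$.

Consider first an interval of length at most $K^{-b}$. There $\|\zeta[w_K]\|_B\lesA Z$, by \eqref{reg}. By Lemma \ref{LEM:smooth}(ii), the $L^2_t$ norm of $y_K(\cdot+h)-y_K$ inside the interval is
\[
\lesA Z\min\big(qK^{-\frac b2},\ hK^{\frac b2}+h^{\frac12}K^{\frac{b-1}2}\big)\les Z(qh)^{\frac12}.
\]
Hence $\|y_K\|_B\lesA Zq^{1/2}$ on such an interval.

By \eqref{long}, passing to $I'$ costs a factor $\max(1,K/L)^{b/2}$. If $K\le L$, then $Z=L^{\g+1/2}(K/L)^{\g+1/2}$ and $q=L^{-1/5}(L/K)^{1/5}$. If $K\ge L$, then $Z\le L^{\g+1/2}(L/K)^{1/5}$ and $q=L^{-1/5}(K/L)^{1/20}$. In both cases \eqref{pair} follows.

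\smallskip\noindent\emph{Step 2: the $L^2$ norm.}
For $K'\le K$ we have
\[
V_2\,\cj{w_K}\,\cj{w_{K'}}=\cD_{V_2}[w_K]\,\cj{w_{K'}}+\zeta[w_K]\,\cD_W[w_{K'}]+U\zeta[w_K]\zeta[w_{K'}].
\]
The first term is bounded by \eqref{TV}.

For the second term, use \eqref{TW} at frequency $K'$ with $\chi=\zeta[w_K]$. By \eqref{pair}, the result is $\lesA A_1R^\eps d_K\min(E,E\Gamma^+)$, where $E$ and $\Gamma^+$ refer to $K'$. If $L\le K'$, the minimum is at most $L^{-\varrho}$, by \eqref{E}. If $L\ge K'$, it is at most
\[
\big(L^{b-\frac12}K'^{\frac12}\cdot L^{\frac{3b}2}K'^{-\frac12}\big)^{\frac12}=L^{\frac{5b-1}4}.
\]
Since $b<\frac15$ and $d_KL^{-\kk}\le R^{-\kk}$ for $\kk\le\frac1{20}$, both cases are acceptable.

The third term is the shear. Since $U$ is real, its imaginary part is at most $|U|(|y_K||\zeta[w_{K'}]|+|\zeta[w_K]||y_{K'}|)$. By \eqref{pair}, its integral over $\An_L$ is $\lesA L^{b-1/5}d_Kd_{K'}\le R^{-\kk}$.

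\smallskip\noindent\emph{Step 3: the actions.}
The function $\psi a$ is regular of size $\lesA M^{\g-1/2}$, and $\zeta[\psi a]$ is real. For $K\le M/4$ we have
\[
(V_1w_K+V_2\cj{w_K})\cj{\psi a}=\cD_{V_1}[\psi a]w_K+\cD_{V_2}[\psi a]\cj{w_K}+\big(\cj Ww_K+W\cj{w_K}\big)\zeta[\psi a].
\]
The last term is real. The other two are $\lesA A_2M^{\g-1/2}R^{\eps-\varrho}$ by \eqref{TV}. This is acceptable because $\varrho>\frac15$.

In the remaining terms, the two contributions $\pm V_1\zeta[\psi w]$ cancel:
\begin{align*}
&\Im\Big(F\,\cj{\psi w}+\sum_{K\ge M/2}(V_1w_K+V_2\cj{w_K})\cj{\psi a}\Big)\\
&\qquad=\Im\cD_F[\psi w]+\sum_{K\ge M/2}\Big(\Im\cD^\psi[w_K]+2y_K\Im\cD_W[\psi a]\Big).
\end{align*}
Here we used $\Im(W\cj{\psi a})=\Im\cD_W[\psi a]$. The first two terms on the right are acceptable by \eqref{TF} and \eqref{Tpsi}.

For the last term, use \eqref{TW} at frequency $M$ with $\chi=y_K$. By \eqref{pair}, the result is
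\[
\lesA A_1M^{\g-\frac12+\eps}\,d_K\min\big(L^{-\frac15}E,\ L^{-\frac1{10}}E\Gamma^+\big).
\]
If $L\le M$, the minimum is at most $M^{-\varrho}\le M^{-1/5}L^{-\kk}$. If $L\ge M$, it is at most
\[
\big(L^{-\frac12}M^{\frac12}\big)^{\frac3{10}}\big(L^{\frac15}M^{-\frac12}\big)^{\frac7{10}}=M^{-\frac15}L^{-\frac1{100}} .
\]
This proves \eqref{goal}. \qed

\subsection{Proof of Proposition \ref{PROP:lin}(ii)}
By \eqref{FN} and $b+\g<\frac12$,
\[
\|\ind_I\mathsf F_N\|_{\cN}\lesA|I|^{\frac12},\qquad\|\mathsf F_{2N}-\mathsf F_N\|_{\cN}\lesA N^{b+\g-\frac12}.
\]
Let $\psi\in\Psi_M$ with $M\le N$. Since $V_1\zeta[\psi a]$ is real, $\Im(F\cj{\psi a})=\Im\cD_F[\psi a]$. So \eqref{TF} gives, for every interval $I'$,
\begin{equation}\label{current}
M^{\frac7{10}-\g}\Big|\Im\int_{I'}\jb{\mathsf F_N,\psi a}\,dt\Big|\lesA A_1M^{\g-\frac12}\le A_1M^{-\frac15}.
\end{equation}
For $M>N$ the left side vanishes.

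By \eqref{Q0}, the left side of \eqref{current} is also $\lesA M^{1/5}|I'|$. With $\mathsf F_{2N}-\mathsf F_N$ in place of $\mathsf F_N$, it is $\lesA M^{1/5}N^{b+\g-1/2}$, by duality and \eqref{reg}. Taking geometric means with \eqref{current} proves both bounds. \qed

\section{The probabilistic estimate}\label{SEC:prob}

\subsection{Proof of Proposition \ref{PROP:der}}
We take $X_2=0$ except for \eqref{Q3}. We will repeatedly use that a real-linear, complex-valued functional $\mathsf l$ satisfies
\begin{equation}\label{dual}
\sum_i|\mathsf l(w^i)|^2\le2\sup_{|x|=1}\Big|\mathsf l\Big(\sum_ix_iw^i\Big)\Big|^2 .
\end{equation}
For \eqref{Q0}, the claim follows from \eqref{dual}, Proposition \ref{PROP:lin}(i) and $|\sum w_n\xi_n|\les K^{1/2}\ell_K\|w\|$.

Now fix an observable of one of the other types. We write $w$ for $w_{\le N}(t,r)$, and put $v^n=S(t)e_n$. For $\phi$ supported in $I$, let
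\[
\|\phi\|_{\cS}=\|\phi\|_{L^2}+\sup_{0<h\le K_*^{-2}}(hK_*^2)^{-\frac1{10}}\|\phi(\cdot+h)-\phi\|_{L^2}.
\]

\begin{lemma}\label{LEM:HS}
Let $w^i$ be as in Proposition \ref{PROP:der}\textup{(i)}, let $K'\le K$, and put $\ell=L^{1/2}$. Then
\begin{align}
\sum_{n\in E_{K'}}\sum_i\Big|\int\phi\,\big(w^i\cj{v^n}-\zeta_{w^i}[v^n]\big)dt\Big|^2+\Big|\int\phi\,\cj{w^i}\,\cj{v^n}\,dt\Big|^2&\lesA K^\eps\ell^2\ell_K^2\s^2\|\phi\|_\cS^2,\label{HS1}\\
\sum_{n\in E_K}\sum_i\Big|\int\phi\,w^i\zeta[v^n]\,dt\Big|^2+\Big|\int\phi\,\cj{w^i}\zeta[v^n]\,dt\Big|^2&\lesA K^{2\g-1}\ell^2\ell_K^4\s^2\|\phi\|_{L^2}^2.\label{HS2}
\end{align}
The same bounds hold for $\psi w^i$, where $\psi\in\Psi_M$ and $M\le2K$, with $\ell=\ell_M$.
\end{lemma}

\begin{proof}
By \eqref{dual}, we may replace the sum over $i$ by a supremum over $w$ with $\s(w)\le\s$, taken separately for each $n$. By \eqref{KN}, each term in \eqref{HS2} is then $\les\ell^2\s^2\ell_K^4\int|\phi|^2|a_n|^2dt$. Summing over $n$ proves \eqref{HS2}.

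For the first term of \eqref{HS1}, note that
\[
w\cj{v^n}-\zeta_w[v^n]=e_n(r)\sum_{j\ne n}e_j(r)\,e^{it(\ld_n^2-\ld_j^2)}\,\wt w_j(t).
\]
Restrict to $j\in E_J$, and put $J^+=\max(J,K_*)$. By \eqref{reg}, $\|\wt w_J\|_{B(I)}\lesA\s_J:=\s(J^+/K_*)^{b/2}$.

For dyadic $\mu\les(J^+)^2$, consider the part of $\ind_I\wt w_J$ with time frequency $|\nu'|\sim\mu$, or $|\nu'|\le1$ if $\mu=1$. We keep only $|\nu'|\le(J^+)^2/16$ for now. This part has squared $L^2$ norm $\lesA\mu^{-1}\s_J^2$. By Cauchy--Schwarz, the square of its contribution is
\[
\lesA\ell_K^2\ell^2\mu^{-1}\s_J^2\sum_{j\in E_J\setminus\{n\}}\int_{|\nu'|\le\min(\mu,(J^+)^2/16)}|\widehat\phi(\ld_j^2-\ld_n^2-\nu')|^2d\nu' .
\]
This bound does not depend on $w$. By Lemma \ref{LEM:count}, its sum over $n$ is $\lesA(J^+)^\eps\ell_K^2\ell^2\s_J^2\|\phi\|_{L^2}^2$. If $J\ge8K_*$, only frequencies of $\phi$ of size at least $J^2/8$ occur. By \eqref{tail}, we may then replace $\|\phi\|_{L^2}$ by $(K_*/J)^{1/5}\|\phi\|_\cS$.

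The part with $|\nu'|>(J^+)^2/16$ has squared $L^2$ norm $\lesA(J^+)^{-2}\s_J^2$. By Cauchy--Schwarz, it contributes $\lesA KJ(J^+)^{-2}\ell_K^2\ell^2\s_J^2\|\phi\|_{L^2}^2$ after summation over $n$.

Now sum over $\mu$ and $J$ by Minkowski's inequality in $n$. The sum converges since $\frac b2<\frac15$, and $K_*\le K^4$. The second term of \eqref{HS1} is treated in the same way, with $\ld_n^2+\ld_j^2$ in place of $\ld_n^2-\ld_j^2$.
\end{proof}

We next bound the relevant $\cS$ norms. Let $G$ be a derivative of $F$ of order at most $3$. By \eqref{holder}, multiplication by $e^{it\nu}$, $G$ or $\psi a$ costs at most the factor $A^C$ times $1$, $m_G$ or $M^{\g-1/2}\ell_M$, respectively. For unit free waves $v$ of frequency $K$ and $v'$ of frequency at most $K$,
\begin{equation}\label{Snorm}
\|\ind_I\|_\cS\les\tau^{\frac12},\qquad\|\ind_Iv'\|_\cS\les1+\tau^{\frac12}\ell_K,\qquad\|\ind_I\zeta[v]\|_\cS\lesA\tau^{\frac12}L^\g\ell_K .
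\end{equation}
The second bound holds by Lemma \ref{LEM:smooth}(i), because $v'(\cdot+h)-v'$ is a free wave of norm at most $hK^2$ and $|v'|\les K$. The third follows from \eqref{reg} and \eqref{zeta}.

\smallskip\noindent\emph{Type \eqref{Q1}.}
For a vector, $\mathbf v(X'[w^i])^2\le\sum_i\|X'[w^i]\|^2$. The derivative of $\cD_G[v]$ is
\begin{equation}\label{DG}
\dd G\,\big(w\cj v-\zeta_w[v]\big)+\db G\,\cj w\,\cj v-\big(\dd^2G\,w+\dd\db G\,\cj w\big)\zeta[v].
\end{equation}
By Lemma \ref{LEM:HS} and \eqref{ell}, before normalization we get
\[
\mathbf v\lesA K^\eps m_GL^{\frac12-\g}\ell_K\tau^{\frac12}\s=K^{1-\g+\eps}\s\cdot m_G\ell_K\tau^{\frac12}\Gamma .
\]
Dividing by $A_1$, with $C_1$ large, gives the claim.

\smallskip\noindent\emph{Type \eqref{Q2}.}
The derivative is the sum of three expressions. The first is \eqref{DG} with $G$ replaced by $V_2\cj{\psi a}-V_1\psi a$, where $\psi a$ is held fixed. The second is $(\cj Ww+W\cj w)\zeta[\psi v]$, which vanishes unless $K=M$. The third is
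\[
V_2\cj{\psi w}\,\cj v-V_1\big(\psi w\,\cj v-\zeta_{\psi w}[v]\big)-\big(W\cj{\psi w}-\cj W\psi w\big)\zeta[v].
\]
By Lemma \ref{LEM:HS}, the first two contribute $\lesA K^\eps m_\psi L^{1/2-\g}\ell_K\tau^{1/2}\s$. The third contributes $\lesA K^\eps m_\psi M^{1/2-\g}\ell_K\tau^{1/2}\s$. By \eqref{ell}, both are $\les K^{1-\g+\eps}\s\cdot m_\psi(\tau L/K)^{1/2}$.

\smallskip\noindent\emph{Type \eqref{Q3}.}
Consider $\cD_{V}[v]\cj{v'}$ with $V=V_2$, so that $\dd V=W$. Its derivative can be written as
\begin{equation}\label{DV}
\zeta_w[v']\,\cD_W[v]+\Big\{\cD_W[v]\big(w\cj{v'}-\zeta_w[v']\big)+\cD_{\db V}[v]\,\cj w\,\cj{v'}-W\zeta_w[v]\,\cj{v'}\Big\}.
\end{equation}
Let $X_2$ come from the first term and $X_1$ from the braces. The two norms in $\mathbf v(X_1[w^i])$ arise by fixing one unit free wave and summing squares over $i$ and over the basis for the other. Before normalization, we claim that both are
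\begin{equation}\label{var}
\lesA K^\eps m_WL^{\frac12}\ell_K(1+\tau^{\frac12}\ell_K)\s .
\end{equation}
By \eqref{ell}, this proves (i).

For any unit free wave $v''$ of frequency at most $K$, \eqref{dual} gives
\begin{equation}\label{zw}
\sum_i\|\zeta_{w^i}[v'']\|_{L^2(I)}^2\les\tau\ell_K^4\s^2\le L\ell_K^2\s^2 .
\end{equation}
First fix $v$ and sum over $v'=v^n$. The first two terms in braces obey \eqref{var} by \eqref{HS1} and \eqref{Snorm}. The third obeys it by \eqref{zw} and the dual of Lemma \ref{LEM:smooth}(i).

Next fix $v'$ and sum over $v=v^n$. Here we write $X_1=X'-X_2$. The full derivative is \eqref{DG} multiplied by $\cj{v'}$, so it obeys \eqref{var} by Lemma \ref{LEM:HS} and \eqref{Snorm}. For $X_2$, \eqref{triv} gives $\|\cD_W[v]\|_{L^2(I)}\lesA m_W\tau^{1/2}\ell_K$ for all unit free waves $v$. So \eqref{var} follows from duality and \eqref{zw}.

For (ii), we have $\|\zeta_w[v']\|_{B(I)}\lesA\ell_K^2\s(w)$. Split $\zeta_w[v']$ by \eqref{split} with $\mu=K^2/16$. Bound the low part by \eqref{Q1} with $G=W$, and the high part by \eqref{triv} and $K^{-1}\le\Gamma$. Before normalization, this gives
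\[
\|X_2[w]\|\lesA A_1K^\eps m_W\ell_K^3\tau^{\frac12}\Gamma\s(w)\le A_1K^{\frac12-\g+\eps}\s(w)\cdot L^{1+b}(L/K)^{\frac12}\tau^{\frac12}\ell_K .
\]
Dividing by $A_2$, with $C_2$ large, proves (ii).

Finally, for $\cD_{V_1}[v]v'$ we have $\db V_1=W$, and \eqref{DV} is replaced by
\[
\cj{\zeta_w[v']}\,\cD_W[v]+\Big\{\cD_W[v]\,\cj{\big(w\cj{v'}-\zeta_w[v']\big)}+\cD_{\dd V_1}[v]\,w\,v'-\cj W\zeta_w[v]\,v'\Big\}.
\]
The same estimates apply, with the complex conjugate of \eqref{HS1} when $v$ is fixed. \qed

\subsection{Proof of Proposition \ref{PROP:prob}}
We argue by downward induction on $K$, for all systems at once. There is nothing to prove for $K>\bar N$. Fix a system and a scale $K$, and assume the result for all larger scales. Put $h=K^{-2}$ and $M_0=(AK)^\eta$. We use Proposition \ref{PROP:der} with $\eps\le\dl/4$.

\smallskip\noindent\emph{Step 1: finitely many observables.}
There is a deterministic set $\mathcal X$ of at most $(AK)^C$ observables of scales at most $K$ with the following property. Every observable of scale at most $K$ differs from a member of $\mathcal X$ of the same scale by at most $(AK)^{-1}$, on all good trajectories.

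Indeed, for $r,r'\in\An_L$ and $N\le N'$, \eqref{Q0} gives
\[
|a_{\le N}(r)-a_{\le N}(r')|\les AL^{\frac12}|r-r'|^{\frac12-\g},\qquad|a_{\le N}-a_{\le N'}|\les AL^{\frac12}N^{\g-\frac12}.
\]
All other factors have frequency at most $2K$. So the observables are H\"older continuous in $r,\rho,t,\nu,N^{-1}$ and the endpoints of $I$, with constants $(AK)^C$.

For each $X\in\mathcal X$ of type \eqref{Q0} and scale $K$, let $X^\sharp$ be the same expression with $\xi_n$ replaced by $\xi_n/(e^{ih\ld_n^2}-1)$. Since $\frac14<h\ld_n^2\le1$ on $E_K$, Proposition \ref{PROP:der} applies to $X^\sharp$. Let $\mathcal X^\sharp$ consist of $\mathcal X$ and all the $X^\sharp$.

\smallskip\noindent\emph{Step 2: the rotation.}
Let $g,g',g''$ be independent standard complex Gaussian sequences. Apply Lemma \ref{LEM:rot} with $\varphi\equiv h\ld_n^2$ modulo $2\pi$ to each pair $(g_n,g_n')$. For each $\vs\in[0,1]$ we obtain independent standard Gaussian sequences $g(\vs),g'(\vs)$, with
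\[
g_n(1)=e^{ih\ld_n^2}g_n,\qquad\dd_\vs g_n(\vs)=k_n(\vs)\,g_n'(\vs),\qquad|k_n(\vs)|\les\min(1,\ld_n/K).
\]
The coefficients $k_n(\vs)$ are deterministic.

To avoid exciting the shear, we freeze the mass of small blocks of modes. For $M>M_0$, cut $E_M$ into intervals $Q$ with $|Q|\sim M^{1/20}$, and set
\[
\widehat g_Q(\vs)=|g_Q''|\,\frac{g_Q(\vs)}{|g_Q(\vs)|}\in\mathbb C^Q .
\]
On the remaining modes set $\widehat g=g$. For each $\vs$, the sequence $\widehat g(\vs)$ is standard Gaussian, and $\widehat g_n(1)=e^{ih\ld_n^2}\widehat g_n(0)$. Moreover,
\[
\dd_\vs\widehat g_Q=\frac{|g_Q''|}{|g_Q|}\,\Pi_Q\,(k\,g')_Q,
\]
where $\Pi_Q$ is the real-orthogonal projection onto the complement of $g_Q(\vs)$.

Let $\mathcal E$ be the event that $|g_Q(\vs)|$, $|g_Q'(\vs)|$ and $|g_Q''|$ lie between $\frac12|Q|^{1/2}$ and $2|Q|^{1/2}$ for all $Q$ and $\vs$, and that $|g_n|+|g_n'|\le M_0$ on the remaining modes. The paths in $SU(2)$ have bounded speed, so it suffices to apply Gaussian concentration at $O(1)$ values of $\vs$. This gives $\PP(\mathcal E^c)\le\exp(-M_0^{1/30})$.

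Let $a^\vs$ be the trajectory of our system with Gaussian sequence $\widehat g(\vs)$, and let $w=\dd_\vs a^\vs$. Then $w$ solves \eqref{lin} with $f=0$. Suppose that $a^\vs$ is good. For every block $Q$,
\[
\sum_{n\in Q}\ld_n^{2\al}\Re\big(w_n(0)\cj{a_n^\vs(0)}\big)=0 .
\]
By \eqref{psi}, the sequence $\psi_n\ld_n^{-2\al}$ varies by $O(M^{-2\al-1/5})$ on each $Q\subset E_M$. Hence, for $M>M_0$,
\[
|\Re\jb{w(0),\psi a^\vs(0)}|\les M^{-\frac15}\|w(0)\|\,\|a_M^\vs(0)\|\les AM^{\g-\frac7{10}}\|w(0)\| .
\]
Together with \eqref{star} for $M\le M_0$, this gives $\s(w)\les M_0^{1/5}\|w(0)\|$. This inequality holds for every value of $g'(\vs)$.

Since $\frac12<\al\le1$, we have
\[
|k_n|\ld_n^{-\al}\les K^{-\al},\qquad\sum_n\min(1,\ld_n/K)^2\ld_n^{-2\al}\les K^{1-2\al}.
\]
The second bound shows that
\begin{equation}\label{speed}
\s(w)\les M_0^2K^{\frac12-\al}\qquad\text{on $\mathcal E$, if $a^\vs$ is good.}
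\end{equation}
For $X\in\mathcal X^\sharp$, Proposition \ref{PROP:der}(ii) then gives $\|X_2[w]\|\le(AK)^{-\dl/2}$.

Let $\mathcal G_\vs$ be the event that $a^\vs$ is good and $|g_Q''|\le4|g_Q(\vs)|$ for all $Q$. It depends only on $(g'',g(\vs))$. Condition on these variables. On $\mathcal G_\vs$, $w$ is a Gaussian series in the real and imaginary parts of $g'(\vs)$. It satisfies the hypothesis of Proposition \ref{PROP:der}(i) with $\s\les M_0K^{-\al}$. So $X_1[w]$ is a matrix Gaussian series with $\mathbf v\le(AK)^{-\dl/2}$.

By Lemma \ref{LEM:NCK} and Minkowski's inequality, for $q\ge2$,
\[
\Big\|\int_0^1\ind_{\mathcal G_\vs}\|X_1[w]\|\,d\vs\Big\|_{L^q(\PP)}\les(q+\log K)^{\frac12}(AK)^{-\frac\dl2}.
\]
Take $q=(AK)^{\dl/3}$. Outside an event $\mathcal B_1$ of probability at most $(AK)^Ce^{-q}$, the integral is at most $(AK)^{-\dl/4}$ for all $X\in\mathcal X^\sharp$.

\smallskip\noindent\emph{Step 3: the delay.}
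For $\vs\in[1,2]$, let $a^\vs$ be the trajectory with Gaussian sequence $\widehat g(1)$ for the system with coefficients
\[
(2-\vs)\vt_N(t)+(\vs-1)\vt_N(t-h).
\]
Now $w=\dd_\vs a^\vs$ solves \eqref{lin} with $w(0)=0$ and
\[
f=-\sum_N\int\ind_{[t_0,t_0+h)}\,\mathsf F_N\,d\vt_N(t_0).
\]
If $a^\vs$ is good, Proposition \ref{PROP:lin}(ii) gives $\s(w)\lesA A_1\min(h,T)^{1/2}$. For $C_3$ large, this implies $\s(w)\le K^{\g/2-1}$. By \eqref{lip}, $\|X'[w]\|\le(AK)^{-\dl/4}$ for all $X\in\mathcal X^\sharp$.

\smallskip\noindent\emph{Step 4: the path stays good.}
For each $\vs\in[0,2]$, $a^\vs$ is the trajectory of a deterministic system with a standard Gaussian sequence. Let $\mathcal B_2$ be the event that, for some $K'\ge2K$ and some $\vs\in(AK')^{-3}\mathbb Z\cap[0,2]$,
\[
\cZ(a^\vs)\le\Lambda_{K'}\quad\text{and}\quad\cZ_{K'}(a^\vs)>\tfrac12 .
\]
By the induction hypothesis, for $A$ large,
\[
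\PP(\mathcal E^c\cup\mathcal B_1\cup\mathcal B_2)\le e^{-M_0^{1/30}}+(AK)^Ce^{-(AK)^{\dl/3}}+\sum_{K'\ge2K}3(AK')^3p_{K'}\le p_K .
\]
We now work outside this event and assume that $\cZ(a^0)\le\Lambda_K$. It remains to show that $\cZ_K(a^0)\le\frac12$.

By Steps 2 and 3, as long as the path stays good,
\begin{equation}\label{incr}
\|X(a^\vs)-X(a^0)\|\le3(AK)^{-\frac\dl4}\qquad\text{for all }X\in\mathcal X^\sharp .
\end{equation}
Suppose that there is a first $\vs_*$ with $\cZ(a^{\vs_*})=\Lambda_{2K}$. Let $K'$ be a scale at which this value is attained.

The case $K'\le K$ is excluded by \eqref{incr} and Step 1, since $\Lambda_{2K}-\Lambda_K\gtrsim K^{-\eta}$. Suppose that $K'\ge2K$. By \eqref{lip}, \eqref{speed} and Step 3, $\cZ_{K'}(a^\vs)$ is $(AK')^2$-Lipschitz on $[0,\vs_*]$. At the last grid point not exceeding $\vs_*$ we then have $\cZ_{K'}>\frac12$ and $\cZ\le\Lambda_{2K}\le\Lambda_{K'}$. This is the event $\mathcal B_2$. Hence the whole path is good, and \eqref{incr} holds at $\vs=2$.

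\smallskip\noindent\emph{Step 5: conclusion.}
The system at $\vs=2$ is linear on $[0,h)$, and its initial value is $e^{ihH}a^0(0)$. Therefore
\[
a^2(t)=S(t-h)a^0(0)\quad\text{for }t\le h,\qquad a^2(t)=a^0(t-h)\quad\text{for }t\ge h .
\]
Let $X\in\mathcal X$ have scale $K$.

Suppose first that $X$ is of type \eqref{Q0}. Duhamel's formula, \eqref{FN} and the dual of Lemma \ref{LEM:smooth}(i) give
\[
\|a_K^2(t)-e^{ihH}a_K^0(t)\|\lesA\min(h,T)^{\frac12}\le T^{\frac\g2}K^{\g-1}.
\]
So $X^\sharp(a^2)-X^\sharp(a^0)=X(a^0)+O(A^CT^{\g/2})$. By \eqref{incr}, $|X(a^0)|\le\frac14$.

For the other types, change variables from $t$ to $t+h$ in $X(a^2)$. This gives
\begin{equation}\label{shift}
X(a^2)=e^{i\mathcal L}X(a^0)+O(A^C/A_1).
\end{equation}
Here $\mathcal L$ multiplies the $n$-th entry of a vector by $h(\nu+\ld_n^2)$. It multiplies the $(n,j)$ entry of a matrix by $h(\nu+\ld_n^2\pm\ld_j^2)$, with the plus sign for $V_2$ and the minus sign for $V_1$.

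The error in \eqref{shift} comes from $O(1)$ intervals of length at most $h$, on which $a^0$ or $a^2$ is evaluated. On such an interval, \eqref{triv} and Lemma \ref{LEM:smooth}(i) give $\|\cD[v]\|_{L^2_t}\lesA m\,K^{-1/2}\ell_K$. Before normalization, the error is therefore $\lesA m\,K^{-3/2}\ell_K$ for \eqref{Q1} and \eqref{Q2}. For \eqref{Q3} it is $\lesA L^{1+b}K^{-1/2}\ell_K(1+\tau^{1/2}\ell_K)$. Since $\tau\ge K^{-1}$, this proves \eqref{shift}.

By the restrictions on $\nu$ and $K'$, all the multipliers defining $\mathcal L$ lie in $[\frac18,\frac{17}8]$. The operator $\mathcal L$ is a sum of a left and a right multiplication by real diagonal matrices. Centering each of the two shows that $\|\mathcal L-\frac98\|\le1$ with respect to the operator norm on matrices. The function $(e^{iz}-1)^{-1}$ is holomorphic for $|z-\frac98|<\frac98$. Its power series therefore gives $\|(e^{i\mathcal L}-1)^{-1}\|\les1$. By \eqref{incr} and \eqref{shift},
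\[
\|X(a^0)\|\les(AK)^{-\frac\dl4}+A^C/A_1,
\]
which yields $\|X(a^0)\|\le\frac14$ for $C_1$ and $A$ large.

By Step 1, $\cZ_K(a^0)\le\frac12$. This closes the induction and completes the proof of Proposition \ref{PROP:prob}. \qed

\end{document}
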